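\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Standing waves for an attractive critical system in $\R^4$:\\ a short proof of existence and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical system
\[
\begin{cases}
-\Delta u_1+(V_1(x)+\lambda)u_1=\mu_1u_1^3+\beta u_1u_2^2, & x\in\R^4,\\
-\Delta u_2+(V_2(x)+\lambda)u_2=\mu_2u_2^3+\beta u_2u_1^2, & x\in\R^4,
\end{cases}
\]
with $\mu_1,\mu_2>0$, $\beta>\max\{\mu_1,\mu_2\}$ and non-negative potentials in $L^2(\R^4)$, not both zero. Guo, Li, Luo and Molle proved that for small $\lambda>0$ it has a nontrivial non-negative solution, and a second one if the potentials obey an explicit bound. We give a short proof of their theorem under the same hypotheses. No global compactness theorem and no estimate of truncated bubbles is used. Compactness comes from a single rescaling, and the topological argument rests on a barycenter map which is an exact left inverse of the family of test functions.
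\end{abstract}

\noindent{\it Keywords:} Schr\"odinger system, Critical exponent, Bound state, Barycenter map.\\
{\bf 2020 Mathematics Subject Classification}: 35B33, 35J47, 35J50.

\section{Introduction and main results}

This paper is concerned with non-negative solutions $u=(u_1,u_2)\in H^1(\R^4,\R^2)$ of
\begin{equation}\label{S}
\begin{cases}
-\Delta u_1+(V_1(x)+\lambda)u_1=\mu_1u_1^3+\beta u_1u_2^2, & x\in\R^4,\\
-\Delta u_2+(V_2(x)+\lambda)u_2=\mu_2u_2^3+\beta u_2u_1^2, & x\in\R^4,
\end{cases}
\end{equation}
where $\lambda,\mu_1,\mu_2,\beta>0$. Such a solution gives a standing wave $e^{i\lambda t}u(x)$ for a pair of coupled cubic Schr\"odinger equations, of the kind that describe binary condensates with attractive interaction. In dimension four the cubic terms are Sobolev critical, so compactness can be lost through dilations as well as translations.

On bounded domains of $\R^4$, ground states were found by Chen and Zou \cite{CZ}. On the whole space, with non-negative potentials, there is no ground state and one has to work at higher levels. The model result is that of Benci and Cerami \cite{BC} for a single equation with $\lambda=0$. Liu and Liu \cite{LL} carried it over to \eqref{S} with $\lambda=0$. For small $\lambda>0$ an additional solution of low energy appears. This was shown for related scalar problems in \cite{CP,CM,AFM}, and for \eqref{S} by Guo, Li, Luo and Molle \cite{GLLM}.

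Let $|\cdot|_p$ be the norm of $L^p(\R^4)$, and let $\cS=\inf|\nabla\varphi|_2^2/|\varphi|_4^2$ be the Sobolev constant of $D^{1,2}(\R^4)$. The hypotheses of \cite{LL,GLLM} are:
\begin{itemize}
\item[$(A_1)$] $V_1,V_2\ge0$ and $V_1+V_2\not\equiv0$;
\item[$(A_2)$] $V_1,V_2\in L^2(\R^4)$;
\item[$(A_3)$] with $b_0=2\beta-\mu_1-\mu_2$,
\[
\frac{\beta-\mu_2}{b_0}|V_1|_2+\frac{\beta-\mu_1}{b_0}|V_2|_2<
\min\left\{\sqrt{\frac{\beta^2-\mu_1\mu_2}{\mu_1b_0}},\ \sqrt{\frac{\beta^2-\mu_1\mu_2}{\mu_2b_0}},\ \sqrt2\right\}\cS-\cS.
\]
\end{itemize}
A solution is called \emph{nontrivial} when neither of its components vanishes identically. Our purpose is to give a simpler proof of the main theorem of \cite{GLLM}.

\begin{thm}\label{main}
Let $\mu_1,\mu_2>0$ and $\beta>\max\{\mu_1,\mu_2\}$. Under $(A_1)$ and $(A_2)$, there is $\lambda^*>0$ such that \eqref{S} has a nontrivial non-negative solution for all $\lambda\in(0,\lambda^*)$. If $(A_3)$ holds as well, there is $\lambda^{**}\in(0,\lambda^*]$ such that \eqref{S} has two distinct nontrivial non-negative solutions for all $\lambda\in(0,\lambda^{**})$.
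\end{thm}

As in \cite{CP,CM,AFM,GLLM}, the two solutions come from a five-dimensional ball of test functions and from its boundary. The proof is shorter for three reasons.

First, the longest part of \cite{GLLM} is a decomposition of Palais--Smale sequences in the manner of Struwe \cite{St}, obtained from concentration functions, harmonic extensions and the repeated subtraction of truncated bubbles. We never subtract a bubble inside $H^1$ and never show that a remainder is again a Palais--Smale sequence. One nonzero weak limit suffices, since what is left has too little energy to survive.

Second, the barycenter and concentration maps of \cite{GLLM} do not commute with translations and dilations. Their behavior must therefore be estimated along minimizing sequences and on each face of a cylinder of test functions, before a degree can be computed. We define a scale and a center by monotone scalar equations. They commute with both operations, so on the test functions they simply return the parameters.

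Third, we reduce the limit system to a single equation by one divergence identity, whether or not it has a mass term. This replaces both the Pohozaev computation for systems in \cite{GLLM} and the classification for systems quoted there from \cite{LL}.

\begin{rem}
The ideas behind the individual tools are known. The proportionality argument in Lemma \ref{limit} is a variant of that of Wei and Yao \cite{WY}. The inequality in Lemma \ref{profile} is a refined Sobolev inequality, see \cite{PP,VS}, and we prove it by Hedberg's device \cite{He}. Lemma \ref{split} is the usual application of \cite{BL}, and Lemma \ref{minseq} is a vector form of a theorem of Lions \cite{Lions}. Barycenters that commute with translations appear in \cite{BW,MM}, and a conformally equivariant one in \cite{DE}. The closest precedent for Section \ref{s4} is \cite[Section 11]{JLi}, where a center--scale map built from Busemann functions is used in a linking argument for a critical Geller equation with a repulsive potential. Our construction is an elementary substitute for such a map.
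\end{rem}

Section \ref{s2} sets up the functional and treats the limit problem. Section \ref{s3} deals with compactness. Section \ref{s4} constructs the barycenter map and the test functions, and Section \ref{s5} completes the proof. Integrals are over $\R^4$. We assume $(A_1)$, $(A_2)$ and $\beta>\max\{\mu_1,\mu_2\}$ throughout.

\section{Variational framework}\label{s2}

Let $H=H^1(\R^4,\R^2)$ and $D=D^{1,2}(\R^4,\R^2)$. For $z\in\R^2$ write $z^+=(z_1^+,z_2^+)$ and
\[
F(z)=\mu_1(z_1^+)^4+2\beta(z_1^+)^2(z_2^+)^2+\mu_2(z_2^+)^4,\qquad f=\tfrac14\nabla F.
\]
For $\lambda\ge0$ put
\[
N(u)=\int F(u),\qquad \|u\|_\lambda^2=\int|\nabla u|^2+\sum_{j=1}^2\int(V_j+\lambda)u_j^2 .
\]
If $\lambda>0$, the inequalities of H\"older and Sobolev show that $\|\cdot\|_\lambda$ is an equivalent Hilbert norm on $H$. We use the energy and the associated quotient,
\[
I_\lambda(u)=\frac12\|u\|_\lambda^2-\frac14N(u),\qquad E_\lambda(u)=\frac{\|u\|_\lambda^4}{N(u)},
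\]
the latter on the open set $\cO=\{u\in H:N(u)>0\}$. The quotient is unchanged when $u$ is multiplied by a positive number, and a suitable multiple satisfies $\|u\|_\lambda^2=N(u)=E_\lambda(u)$. Nonzero critical points of $I_\lambda$ have this normalization.

For $\delta>0$ and $y\in\R^4$ let
\[
u_{\delta,y}(x)=\delta^{-1}u\big((x-y)/\delta\big).
\]
This operation preserves $|\nabla u|_2$, $|u|_4$ and $N(u)$, and it multiplies $|u|_2$ by $\delta$. Finally set
\[
k_1=\frac{\beta-\mu_2}{\beta^2-\mu_1\mu_2},\qquad k_2=\frac{\beta-\mu_1}{\beta^2-\mu_1\mu_2},\qquad k=k_1+k_2,\qquad \zeta=(\sqrt{k_1},\sqrt{k_2}),
\]
\[
m=k\cS^2,\qquad m^*=\min\{2m,\ \cS^2/\mu_1,\ \cS^2/\mu_2\}.
\]
We have $\mu_1k_1+\beta k_2=\beta k_1+\mu_2k_2=1$, and hence $F(\zeta)=|\zeta|^2=k$.

\begin{lem}\label{basic}
$(a)$ We have $m<m^*$, and
\begin{equation}\label{sob}
mN(u)\le|\nabla u|_2^4\qquad\forall u\in D.
\end{equation}
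$(b)$ If $\lambda>0$ and $u\neq0$ is a critical point of $I_\lambda$ with $E_\lambda(u)<m^*$, then $u$ is a nontrivial non-negative solution of \eqref{S}.
\end{lem}

\begin{proof}
$(a)$ Comparing coefficients, we find
\[
\frac{(s+t)^2}{k}-(\mu_1s^2+2\beta st+\mu_2t^2)=\frac{\big((\beta-\mu_1)s-(\beta-\mu_2)t\big)^2}{2\beta-\mu_1-\mu_2}.
\]
Hence $k\mu_j<1$, so $m<m^*$. The identity also gives $F(z)\le|z^+|^4/k$, and \eqref{sob} follows from the Sobolev inequality for $|u|$.

$(b)$ Testing with the negative parts of $u_1,u_2$ gives $u_1,u_2\ge0$, so $u$ solves \eqref{S}. If $u_j$ were the only nonzero component, then $N(u)=\mu_j|u_j|_4^4$ and $E_\lambda(u)\ge\cS^2/\mu_j\ge m^*$.
\end{proof}

We recall two classical facts about a single equation. Let $a\ge0$, and let $\varphi\in D^{1,2}(\R^4)$ be a smooth positive solution of
\begin{equation}\label{scalar}
-\Delta\varphi+a\varphi=\varphi^3,\qquad a\varphi\in L^2(\R^4).
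\end{equation}
Pohozaev's identity \cite[Proposition 1]{BeL} reads $|\nabla\varphi|_2^2+2a|\varphi|_2^2=|\varphi|_4^4$, while testing with $\varphi$ gives $|\nabla\varphi|_2^2+a|\varphi|_2^2=|\varphi|_4^4$. So $a=0$. Then, by \cite{CGS}, $\varphi=U_{\delta,y}$ for some $\delta,y$, where $U=\sqrt8/(1+|x|^2)$ is the Sobolev extremal of \cite{Au,Ta}. Thus every such solution satisfies
\begin{equation}\label{scalar2}
|\nabla\varphi|_2^2=|\varphi|_4^4=\cS^2 .
\end{equation}

\begin{lem}\label{limit}
Let $a\ge0$, and let $w\in D\setminus\{0\}$ be a weak solution of $-\Delta w+aw=f(w)$ with $aw\in L^2$ and $N(w)<m^*$. Then $w_1,w_2>0$ and $|\nabla w|_2^2=N(w)=m$.
\end{lem}

\begin{proof}
Testing with negative parts gives $w_1,w_2\ge0$. Each component solves an equation $-\Delta w_j=c_j(x)w_j$ with $c_j\in L^2_{\rm loc}$. By the Brezis--Kato theorem \cite[Lemma B.3]{Sbook} it lies in $L^r_{\rm loc}$ for all $r<\infty$, so $w$ is smooth by elliptic regularity. By the strong maximum principle each component is positive or zero. If only $w_j$ were positive, then $\sqrt{\mu_j}\,w_j$ would solve \eqref{scalar}, and \eqref{scalar2} would give $N(w)=\cS^2/\mu_j\ge m^*$. So $p=w_1/\sqrt{k_1}$ and $q=w_2/\sqrt{k_2}$ are positive, and
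\[
-\Delta p+ap=p(\mu_1k_1p^2+\beta k_2q^2),\qquad -\Delta q+aq=q(\beta k_1p^2+\mu_2k_2q^2).
\]
The field $X=q\nabla p-p\nabla q$ lies in $L^{4/3}$. It satisfies $\dv X=\kappa pq(p^2-q^2)$, where $\kappa=(\beta-\mu_1)k_1=(\beta-\mu_2)k_2>0$. Therefore
\[
\dv\left(\frac{p-q}{p+q}\,X\right)=\kappa pq(p-q)^2+\frac{2|X|^2}{(p+q)^2}.
\]
Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Multiplying by $\chi_R$ and integrating,
\[
\kappa\int_{B_R}pq(p-q)^2\le|\nabla\chi|_4\,\|X\|_{L^{4/3}(\R^4\setminus B_R)}\to0\qquad\text{as }R\to\infty.
\]
Hence $p=q$, this function solves \eqref{scalar}, and $w=\zeta p$. Now \eqref{scalar2} gives $|\nabla w|_2^2=N(w)=k\cS^2$.
\end{proof}

\begin{rem}
The quotation of \cite{CGS}, and with it the moving plane method, can be avoided by a known argument of Obata type (see \cite{Ob,CMR,CFP}), which is brief in our case. Let $\varphi$ solve \eqref{scalar} with $a=0$. Put $h=1/\varphi$ and $A=\nabla^2h-\frac14(\Delta h)\mathrm{Id}$. Then $h\Delta h=2|\nabla h|^2+1$. Differentiation gives $h\nabla\Delta h=4A\nabla h$, and since $\dv A=\frac34\nabla\Delta h$ we get $\dv(h^{-3}A\nabla h)=h^{-3}|A|^2$. Testing this identity with $\chi_R^2$ and using the Cauchy--Schwarz inequality twice,
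\[
\int_{B_R}h^{-3}|A|^2\le\frac{C}{R^2}\int_{B_{2R}}\frac{|\nabla\varphi|^2}{\varphi}\le\frac{C}{R^2}\,|\nabla\varphi|_2\left(\int_{B_{2R}}\frac{|\nabla\varphi|^2}{\varphi^2}\right)^{1/2}.
\]
Testing $-\Delta\varphi\ge0$ with $\chi_{2R}^2/\varphi$ bounds the last integral by $CR^2$. So $A=0$ and $\Delta h$ is a positive constant. Thus $h=c_1|x-y|^2+c_2$, and the equation for $h$ gives $8c_1c_2=1$, that is, $\varphi=U_{\delta,y}$.
\end{rem}

\section{A compactness result}\label{s3}

In this section we pass to subsequences without mention. By Rellich's theorem, weakly convergent sequences in $D$ may be assumed to converge a.e.\ and in $L^r_{\rm loc}$ for $r<4$.

\begin{lem}\label{profile}
Let $\{u_n\}$ be bounded in $D$, with $\liminf N(u_n)>0$. Then $u_n=(w_n)_{\delta_n,y_n}$ for some $\delta_n>0$ and $y_n\in\R^4$, where $w_n\wto w$ in $D$ and $N(w)>0$.
\end{lem}

\begin{proof}
For $0\le\rho\in D^{1,2}(\R^4)$, let $\bar\rho(x,r)$ be the mean of $\rho$ over $B_r(x)$, and let $L(\rho)=\sup_{x,r}r\bar\rho(x,r)$. This is finite by H\"older's inequality. Let $G$ be the Hardy--Littlewood maximal function of $|\nabla\rho|$. Since $|\partial_r\bar\rho(x,r)|\le G(x)$, at every Lebesgue point we have
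\[
\rho(x)\le rG(x)+L(\rho)/r\qquad\forall r>0.
\]
Optimizing in $r$ gives $\rho^2\le4L(\rho)G$. The maximal operator is bounded on $L^2$, so
\[
|\rho|_4^4\le C\,L(\rho)^2\,|\nabla\rho|_2^2 .
\]
Applied to $\rho=|u_n^+|$, this shows that $\liminf L(|u_n^+|)>0$. Hence there are $\delta_n,y_n$ such that $w_n(x)=\delta_nu_n(y_n+\delta_nx)$ satisfies $\liminf\int_{B_1}|w_n^+|>0$. A weak limit $w$ of $w_n$ then has $w^+\ne0$.
\end{proof}

\begin{lem}\label{split}
Consider either $D$ with the norm $\|\cdot\|=|\nabla\cdot|_2$, or $H$ with the norm $\|\cdot\|=\|\cdot\|_\lambda$, $\lambda>0$. Suppose that $w_n\wto w$ in this space, $N(w_n)\to c$ and $\limsup\|w_n\|^2\le c$. Then $N(w)\le c$ and
\begin{equation}\label{spliteq}
\|w\|^2+\sqrt{m\,(c-N(w))}\le c .
\end{equation}
If moreover $\|w\|^2=N(w)>0$ and $c<2m$, then $N(w)=c$.
\end{lem}

\begin{proof}
The sequence is bounded in $L^4$ and converges a.e., and $|F(z+z')-F(z)|\le\varepsilon|z|^4+C_\varepsilon|z'|^4$ for every $\varepsilon>0$. So the Brezis--Lieb lemma \cite[Theorem 2]{BL} gives $N(w_n-w)\to d:=c-N(w)\ge0$. By \eqref{sob},
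\[
\|w_n\|^2-\|w\|^2=\|w_n-w\|^2+o(1)\ge\sqrt{md}+o(1),
\]
which is \eqref{spliteq}. If $\|w\|^2=N(w)>0$, then \eqref{spliteq} becomes $\sqrt{md}\le d$, and \eqref{sob} gives $N(w)\ge m$. If also $c<2m$, then $d<m$, and so $d=0$.
\end{proof}

\begin{prop}\label{PS}
Let $\lambda>0$ and $m<c<m^*$. If $\|u_n\|_\lambda^2=N(u_n)\to c$ and $I_\lambda'(u_n)\to0$, then $I_\lambda$ has a critical point $u\neq0$ with $E_\lambda(u)=c$.
\end{prop}

\begin{proof}
We have $u_n\wto u$ in $H$, and $I'_\lambda(u)=0$ by local convergence. If $u\ne0$, then $\|u\|_\lambda^2=N(u)>0$, and Lemma \ref{split} gives $E_\lambda(u)=N(u)=c$.

Suppose that $u=0$. Then $u_{n,j}^2$ is bounded in $L^2$ and tends to $0$ a.e., so it tends weakly to $0$, and
\begin{equation}\label{Vzero}
\int V_ju_{n,j}^2\to0,\qquad j=1,2.
\end{equation}
Take $w_n,\delta_n,y_n,w$ from Lemma \ref{profile}. The numbers $\lambda\delta_n^2|w_n|_2^2=\lambda|u_n|_2^2$ are bounded, and $w\ne0$. By Fatou's lemma, $\lambda\delta_n^2\to a\in[0,\infty)$ and $aw\in L^2$.

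For $\psi\in C_c^\infty(\R^4,\R^2)$, the functions $\psi_n=\psi_{\delta_n,y_n}$ are bounded in $H$, because $\delta_n$ is bounded. Hence
\[
o(1)=I_\lambda'(u_n)\psi_n=\int\big(\nabla w_n\cdot\nabla\psi+\lambda\delta_n^2\,w_n\cdot\psi-f(w_n)\cdot\psi\big)+\sum_{j=1}^2\int V_ju_{n,j}\psi_{n,j}.
\]
The last sum tends to $0$ by \eqref{Vzero} and the Cauchy--Schwarz inequality, since $\int V_j\psi_{n,j}^2\le|V_j|_2|\psi|_4^2$. So $-\Delta w+aw=f(w)$. By Fatou's lemma $N(w)\le c<m^*$, so Lemma \ref{limit} gives $|\nabla w|_2^2=N(w)=m$. Now Lemma \ref{split}, applied to $w_n$ in $D$, gives $c=N(w)=m$. This is a contradiction.
\end{proof}

\begin{lem}\label{minseq}
Let $\lambda\ge0$ and $u_n\in H$, with $\|u_n\|_\lambda^2=N(u_n)\to m$. Then
\begin{equation}\label{potzero}
\int(V_j+\lambda)u_{n,j}^2\to0,\qquad j=1,2,
\end{equation}
and $u_n=(w_n)_{\delta_n,y_n}$, where $w_n\to w$ strongly in $D$ and both components of $w$ are positive.
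\end{lem}

\begin{proof}
By \eqref{sob}, $|\nabla u_n|_2^2\to m$, and \eqref{potzero} follows. Take $w_n,w$ from Lemma \ref{profile}. By \eqref{spliteq} and \eqref{sob},
\[
\sqrt{N(w)}+\sqrt{m-N(w)}\le\sqrt m .
\]
As $N(w)>0$, this forces $N(w)=m$. Then $|\nabla w|_2^2\ge m$ by \eqref{sob}, so $w_n\to w$ strongly and $|\nabla w|_2^2=m$. Thus $w$ gives equality in \eqref{sob}, and its Euler--Lagrange equation is $-\Delta w=f(w)$. Lemma \ref{limit} shows that both components are positive.
\end{proof}

\section{Main tools and basic estimates}\label{s4}

For $u\in D$ with $N(u)>0$, consider the probability density $\rho_u=F(u)/N(u)$. We define the \emph{scale} $\sigma(u)>0$, and then the \emph{center} $\xi(u)\in\R^4$, by the equations
\begin{equation}\label{bary}
\iint e^{-|x-x'|/\sigma}\rho_u(x)\rho_u(x')\,dx\,dx'=\frac12,\qquad
\int\arctan\Big(\frac{x_i-\xi_i}{\sigma}\Big)\rho_u(x)\,dx=0\quad(1\le i\le4).
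\end{equation}
Our barycenter map is $\Phi(u)=(\log\sigma(u),\xi(u))\in\R^5$.

\begin{lem}\label{equiv}
The maps $\sigma$ and $\xi$ are well defined and continuous. They are unchanged when $u$ is multiplied by a positive number, and
\begin{equation}\label{eqv}
\sigma(u_{\delta,y})=\delta\,\sigma(u),\qquad\xi(u_{\delta,y})=y+\delta\,\xi(u).
\end{equation}
\end{lem}

\begin{proof}
As $\sigma$ runs over $(0,\infty)$, the first integral in \eqref{bary} increases strictly from $0$ to $1$. As $\xi_i$ runs over $\R$, the second decreases strictly from $\pi/2$ to $-\pi/2$. Both are jointly continuous in $u$ and the parameters, because $u\mapsto\rho_u$ is continuous into $L^1$ and the kernels are bounded and continuous. So each equation has exactly one root, and by strict monotonicity the root depends continuously on $u$. Positive multiples of $u$ have the same density, and \eqref{eqv} follows from a change of variables.
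\end{proof}

\begin{lem}\label{gap}
For every $\lambda>0$,
\[
\alpha_0:=\inf\{E_0(u):u\in\cO,\ \Phi(u)=0\}>m,\qquad
\gamma_\lambda:=\inf\{E_\lambda(u):u\in\cO,\ \sigma(u)\ge1\}>m .
\]
\end{lem}

\begin{proof}
Both numbers are at least $m$, by \eqref{sob}. Suppose that one of them equals $m$. Normalize a minimizing sequence $\{u_n\}$ and apply Lemma \ref{minseq}, with $\lambda=0$ in the case of $\alpha_0$. By Lemma \ref{equiv},
\[
\sigma(u_n)=\delta_n\sigma(w_n),\qquad\xi(u_n)=y_n+\delta_n\xi(w_n),\qquad\sigma(w_n)\to\sigma(w),\qquad\xi(w_n)\to\xi(w).
\]
If $\sigma(u_n)\ge1$, then $\delta_n$ stays away from $0$. So does $|u_n|_2=\delta_n|w_n|_2$, by Fatou's lemma. This contradicts \eqref{potzero} when $\lambda>0$.

If $\Phi(u_n)=0$, then $(\delta_n,y_n)$ converges to some $(\delta,y)\in(0,\infty)\times\R^4$, so $u_n\to v:=w_{\delta,y}$ in $L^4$. By \eqref{potzero}, $\int(V_1v_1^2+V_2v_2^2)=0$. Since $v_1,v_2>0$, this contradicts $(A_1)$.
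\end{proof}

Set $\alpha=\min\{\alpha_0,m^*\}$. This number exceeds $m$ and does not depend on $\lambda$.

\begin{lem}\label{test}
There are $\lambda^*>0$, a closed ball $B\subset\R^5$ centered at $0$, and a continuous map $g:B\to\cO$ such that $\Phi(g(z))=z$ on $B$ and, for all $\lambda\in(0,\lambda^*)$,
\[
\max_{\partial B}E_\lambda\circ g<\alpha .
\]
If $(A_3)$ holds, they can be chosen so that also $\max_BE_\lambda\circ g<m^*$ for all $\lambda\in(0,\lambda^*)$.
\end{lem}

\begin{proof}
Let $W=(k_1V_1+k_2V_2)/k$. We have $k\cS^2<\alpha$. The left-hand side of $(A_3)$ is at least $|W|_2$, and its right-hand side equals $\sqrt{m^*/k}-\cS$. So $(A_3)$ implies $k(\cS+|W|_2)^2<m^*$. By the definition of $\cS$, there is a compactly supported Lipschitz function $\varphi\ge0$ with $|\varphi|_4=1$ such that
\begin{equation}\label{choice}
k|\nabla\varphi|_2^4<\alpha\qquad\text{and, if $(A_3)$ holds,}\qquad k\big(|\nabla\varphi|_2^2+|W|_2\big)^2<m^* .
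\end{equation}
By \eqref{eqv}, after a dilation and a translation we may assume $\Phi(\zeta\varphi)=0$. For $z=(\log\delta,y)\in\R^5$ put $g(z)=\zeta\varphi_{\delta,y}$. Then $g$ is continuous into $H$, $\Phi(g(z))=z$ by \eqref{eqv}, and
\begin{equation}\label{Eg}
E_\lambda(g(z))=k\Big(|\nabla\varphi|_2^2+P(z)+\lambda\delta^2|\varphi|_2^2\Big)^2,\qquad P(z):=\int W\varphi_{\delta,y}^2\le|W|_2 .
\end{equation}

We claim that $P(z)\to0$ as $|z|\to\infty$. Since $\varphi_{\delta,y}^2$ has norm $1$ in $L^2$, by density it is enough to consider bounded $W$ with compact support. For such $W$ we have $|P(z)|\le C\min\{\delta^2,\delta^{-2}\}$, and $P(z)=0$ when $|y|\ge C(1+\delta)$. The claim follows.

By \eqref{choice} and \eqref{Eg}, the required strict inequalities hold for $\lambda=0$ once $B$ is large enough. As $\delta$ is bounded on $B$, they persist for small $\lambda>0$.
\end{proof}

\section{Proof of main results}\label{s5}

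We need the deformation lemma in the following form.

\begin{lem}\label{deform}
Let $\lambda>0$ and $m<a\le b<m^*$. Suppose that $I_\lambda$ has no critical point $u\ne0$ with $E_\lambda(u)\in[a,b]$. If $K\subset\cO$ is compact and $E_\lambda\le b$ on $K$, there is a continuous map $\eta:[0,1]\times K\to\cO$ with
\[
\eta(0,u)=u,\qquad E_\lambda(\eta(t,u))\le E_\lambda(u),\qquad E_\lambda(\eta(1,u))<a .
\]
\end{lem}

\begin{proof}
Gradients are taken with respect to $\|\cdot\|_\lambda$. The product $\|u\|_\lambda\|\nabla E_\lambda(u)\|_\lambda$ is unchanged under positive multiples, and $\nabla E_\lambda(u)=4\nabla I_\lambda(u)$ when $\|u\|_\lambda^2=N(u)$. By Proposition \ref{PS}, this product is therefore at least some $\varepsilon>0$ on $\{a\le E_\lambda\le b\}$.

The field $-\nabla E_\lambda$ is locally Lipschitz on $\cO$, because $|f(z)-f(z')|\le C(|z|+|z'|)^2|z-z'|$. Its flow does not increase $E_\lambda$, and it preserves $\|\cdot\|_\lambda$ since $E_\lambda'(u)u=0$. A trajectory starting in $K$ thus stays in a closed set $\{\|u\|_\lambda=r,\ N(u)\ge r^4/b\}\subset\cO$, on which the field is bounded. So it exists for all positive times. As long as $E_\lambda\ge a$, the value of $E_\lambda$ decreases at a rate at least $\varepsilon^2/\max_K\|u\|_\lambda^2$. Hence all of $K$ is below the level $a$ after a fixed time, which we rescale to $1$.
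\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $\lambda^*,B,g$ from Lemma \ref{test}, and let $0<\lambda<\lambda^*$. Since $E_0\le E_\lambda$ and $\alpha\le\alpha_0$,
\begin{equation}\label{avoid}
E_\lambda(u)<\alpha\quad\Longrightarrow\quad\Phi(u)\ne0 .
\end{equation}
Let $\eta$ be any deformation as in Lemma \ref{deform} with $g(\partial B)\subset K$, and put $h_t(z)=\Phi(\eta(t,g(z)))$. By Lemma \ref{test} and \eqref{avoid}, $h_t:\partial B\to\R^5\setminus\{0\}$ is a homotopy which starts from the inclusion. By Brouwer's theorem,
\begin{equation}\label{ess}
h_1:\partial B\to\R^5\setminus\{0\}\quad\text{is not homotopic to a constant.}
\end{equation}

\emph{The first solution.} Let $a=\gamma_\lambda$ and $b=\max_{\partial B}E_\lambda\circ g$. Some points of $g(\partial B)$ have $\sigma\ge1$, so $m<a\le b<\alpha\le m^*$ by Lemmas \ref{gap} and \ref{test}. Suppose that no nonzero critical point of $I_\lambda$ has $E_\lambda\in[a,b]$, and apply Lemma \ref{deform} to $K=g(\partial B)$. By the definition of $\gamma_\lambda$, we get $\sigma<1$ on $\eta(1,K)$. So $h_1$ takes its values in the open half-space $(-\infty,0)\times\R^4$, which is convex and does not contain $0$. This contradicts \eqref{ess}. Hence $I_\lambda$ has a critical point $u^l$ with
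\[
m<E_\lambda(u^l)<\alpha .
\]

\emph{The second solution.} Assume $(A_3)$, and let $a=\alpha$ and $b=\max_BE_\lambda\circ g$. Since $\Phi(g(0))=0$, \eqref{avoid} and Lemma \ref{test} give $m<a\le b<m^*$. Suppose that no nonzero critical point of $I_\lambda$ has $E_\lambda\in[a,b]$, and apply Lemma \ref{deform} to $K=g(B)$. Then $h_1$ is defined on the whole ball $B$, and by \eqref{avoid} it does not vanish there. This again contradicts \eqref{ess}. Hence $I_\lambda$ has a critical point $u^h$ with
\[
\alpha\le E_\lambda(u^h)<m^* .
\]

By Lemma \ref{basic}$(b)$, $u^l$ and $u^h$ are nontrivial non-negative solutions of \eqref{S}. They are distinct because $E_\lambda(u^l)<\alpha\le E_\lambda(u^h)$. The theorem follows, with $\lambda^{**}=\lambda^*$.
\end{proof}

\end{document}
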